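\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage[margin=2cm,nohead]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Nbd}{{\rm Nbd}}
\newcommand{\proof}{\noindent{\bf Proof}\quad}
\newcommand{\qed}{\hfill$\Box$\vspace{0.2cm}}

\title{\bf Decomposing large complete multipartite graphs\\ into even-length cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a sufficiently large complete multipartite graph $G$ can be decomposed into cycles of
even length $m$ if and only if its degrees are even, $m$ divides $|E(G)|$, and
$m\Delta(G)\leq 2|E(G)|$. The number of parts and their sizes are arbitrary, and the bound on the
order does not depend on $m$. This solves, in all but finitely many cases, a problem that Cavenagh
and Billington solved for $m\in\{4,6,8\}$.
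\end{abstract}

\section{Introduction}

An \emph{$m$-cycle decomposition} of a graph is a partition of its edges into cycles of length $m$.
The existence problem for these decompositions was solved for complete bipartite graphs by Sotteau
\cite{So}, and for complete graphs by Alspach and Gavlas \cite{AlGa} and \v{S}ajna \cite{Sa}. Bryant,
Horsley and Pettersson \cite{BrHoPe} later dealt with cycles of arbitrary specified lengths in complete
graphs. The natural common generalisation of these two families is the family of complete multipartite
graphs (see the survey \cite{Bi}). In 2000 Cavenagh and Billington \cite{CaBi} took up the problem of
deciding when a complete multipartite graph with arbitrary part sizes has an $m$-cycle decomposition
for even $m$, and they solved it for $m\in\{4,6,8\}$.

Results for longer cycles restrict the graph or the length, and usually both. Horsley \cite{Ho} showed
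that divisibility suffices when every part has even size at least $m+2$. The complete graph with a hole
$K_v-K_u$ is the complete multipartite graph with one part of size $u$ and $v-u$ parts of size $1$. Its
even cycle decompositions were found by Bryant, Rodger and Spicer \cite{BrRoSp} for $m\leq 14$ and by
Horsley \cite{Ho} for $m\leq\min(u-1,v-u)$, and Horsley and Hoyte \cite{HoHo} allowed mixed lengths
in a similar range. For parts of equal size, the problem has been solved when there are at most five
parts, when $m$ is small relative to the number of parts \cite{SmCa}, and for certain special lengths
(see \cite{BaSa,BuMeTr} and their references). When $m$ and the number of parts are fixed, and the
parts are large and within a factor of two in size, the answer follows from the minimum degree theorems
of Taylor \cite{Ta} and of Sun, Feng and Yu \cite{SuFeYu} (see also \cite{BaKuLoOs}).

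We write $\Delta(G)$ for the maximum degree of a graph $G$. Our main result is the following.

\begin{theorem}\label{MainTheorem}
There is an absolute constant $n_0$ with the following property. If $G$ is a complete multipartite graph
of order at least $n_0$ and $m\geq 4$ is an even integer, then $G$ has an $m$-cycle decomposition if and
only if
\begin{itemize}
\item[(i)] every vertex of $G$ has even degree;
\item[(ii)] $m$ divides $|E(G)|$; and
\item[(iii)] $m\Delta(G)\leq 2|E(G)|$.
\end{itemize}
\end{theorem}

These conditions are necessary in any graph. For (iii), note that a vertex of maximum degree must lie on
$\Delta(G)/2$ of the $|E(G)|/m$ cycles. This can be much stronger than asking that $G$ contain an
$m$-cycle. For example, when $b$ is even the hamiltonian graph $K_{2,b,b}$ satisfies (i) and (ii) for
$m=2b$, but (iii) requires $m\leq b+4$.

If $G$ has an edge, then (iii) implies that $m\leq|V(G)|$. So Theorem \ref{MainTheorem} leaves only
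finitely many pairs $(G,m)$ undecided, and it is a complete solution for each even $m\geq n_0$. We have
not estimated $n_0$, and we do not settle the remaining small cases. For large orders, the theorem
replaces the length restrictions in Theorems 1.2 and 1.3 of \cite{Ho} by the best possible ones. For
$K_v-K_u$, for instance, (iii) reads $m(v-1)\leq(v-u)(v+u-1)$.

The main difficulty arises when (iii) is nearly tight, because some vertices must then lie on nearly all
of the cycles. Glock, K\"uhn and Osthus \cite{GlKuOs} decomposed dense quasirandom Eulerian graphs $G$
into $\Delta(G)/2$ cycles, but without prescribing their lengths. We fix the vertex set of each cycle in
advance, arranging that the cycles fall into a few groups and that the cycles in each group all pass
through a large set of vertices with a common neighbourhood. Away from this set it is enough to find
paths, which we do by probabilistic methods. The amalgamation technique of Hilton \cite{Hi} then joins
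the paths into cycles with no edges left over.

Sections \ref{PrescribedSection} and \ref{LongSection} carry this out for graphs of order $O(m)$.
Section \ref{LargePartSection} deals with graphs in which one part contains almost all of the vertices,
and Section \ref{FinalSection} reduces the theorem to these two cases.

\section{Preliminary Results}

In this section we fix notation, quote some known results, and prove Lemmas \ref{Close} and
\ref{Exchange}.

A graph is \emph{even} if all its degrees are even, and is \emph{$m$-admissible} if it satisfies (i),
(ii) and (iii) of Theorem \ref{MainTheorem}. Throughout, $m$ is an even integer with $m\geq4$. We write
$e(G)$ for $|E(G)|$, $\Nbd(v)$ for the neighbourhood of $v$, and $K_{A,W}$ for the complete bipartite
graph with parts $A$ and $W$. If $J$ is a subgraph of $G$, then $G-J$ is obtained by deleting the edges of
$J$. If $F$ is a graph on $W$ and $A$ is disjoint from $W$, then $F\vee A$ denotes $F\cup K_{A,W}$.
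Summing the degrees of the vertices in $W$ shows that
\begin{equation}\label{mBound}
\mbox{if $G=F\vee A$, $e(F)>0$, $\Delta(G)\leq 2t$ and $mt\leq e(G)$, then $m<2|W|$.}
\end{equation}
A \emph{linear forest} is a vertex-disjoint union of paths, where isolated vertices count as paths. Every
path has two \emph{ends}, and an isolated vertex carries both ends of its path.

The notation $x\ll y$ means that $x$ is a sufficiently small positive function of $y$, and $x=y\pm z$
means $|x-y|\leq z$. Unless we say otherwise, statements made \emph{with high probability} follow from a
union bound and the Chernoff--Hoeffding inequalities for hypergeometric variables and for sums of bounded
independent variables \cite{Hoe}.

\begin{theorem}[\cite{So}]\label{Sotteau}
The graph $K_{a,b}$ has an $m$-cycle decomposition if and only if $a$ and $b$ are even, $a,b\geq m/2$,
and $m$ divides $ab$.
\end{theorem}

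\begin{theorem}[\cite{HaSz}]\label{HS}
The vertices of a graph of maximum degree less than $t$ can be partitioned into $t$ independent sets
whose sizes differ by at most $1$.
\end{theorem}

The next result is a special case of Theorem 1.2 of Ehard, Glock and Joos \cite{EhGlJo}.

\begin{theorem}[\cite{EhGlJo}]\label{Nibble}
Let $1/\Delta\ll\varepsilon$. Let $\mathcal{H}$ be a $3$-uniform hypergraph with maximum degree at most
$\Delta$ and at most $\Delta^4$ edges, in which any two vertices lie in at most one edge. Given at most
$\Delta^2$ sets $E_i\subseteq E(\mathcal{H})$, each of size at least $\Delta^{3/2}$, there is a matching
in $\mathcal{H}$ containing at least $(1-\varepsilon)|E_i|/\Delta$ edges of each $E_i$.
\end{theorem}

A family of sets is \emph{laminar} if any two of its members are disjoint or nested. The following is a
standard consequence of the integrality of network flows (compare \cite{NW}).

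\begin{lemma}\label{Round}
Let $\mathcal{A}$ and $\mathcal{B}$ be laminar families of subsets of a finite set $S$, and give each
element of $S$ a weight in $[0,1]$. Then there is a set $S'\subseteq S$ such that, for each
$P\in\mathcal{A}\cup\mathcal{B}$, $|S'\cap P|$ is the floor or the ceiling of the weight of $P$. In
particular, if a matrix with entries in $[0,1]$ has integer row and column sums, then its entries can be
rounded to $0$ or $1$ without changing these sums.
\end{lemma}

\begin{lemma}\label{Parity}
Let $D$ be an oriented graph with an even number of arcs, and let $R$ be a connected subgraph of its
underlying graph which contains all vertices of odd out-degree. Then all out-degrees can be made even by
reversing some edges of $R$. In particular, a connected graph with an even number of edges has a
decomposition into paths of length $2$.
\end{lemma}

\proof Pair up the vertices of odd out-degree, and for each pair reverse the edges of a path in $R$
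joining them. For the last statement, pair up the arcs leaving each vertex. \qed

We will also use the fact that a bipartite graph with two parts of size $s$ and minimum degree at least
$s/2$ has a perfect matching. The next lemma is a form of Hilton's amalgamation argument \cite{Hi},
proved in the manner of Nash-Williams \cite{NW}. It matters to us that the forests may have different
vertex sets.

\begin{lemma}\label{Close}
Let $Z$ and $N$ be disjoint sets with $|Z|=z\geq1$ and $|N|=2h$. Let $F_1,\ldots,F_h$ be edge-disjoint
linear forests which avoid $Z$, each consisting of exactly $z$ paths whose ends are in $N$. If each vertex
of $N$ carries exactly $z$ ends in total, then $K_{Z,N}\cup F_1\cup\cdots\cup F_h$ has a decomposition
into $h$ cycles with vertex sets $V(F_1)\cup Z,\ldots,V(F_h)\cup Z$.
\end{lemma}

\proof If $z=1$, join the vertex of $Z$ to both ends of each path. If $z\geq2$, give each end weight
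$1/z$. By Lemma \ref{Round} we can select exactly one end at each vertex of $N$, exactly two ends in each
forest, and at most one end of each path. Fix a vertex of $Z$ and, in each forest, join it to the two
selected ends. Each forest now has $z-1$ paths and each vertex of $N$ carries $z-1$ ends, so the result
follows by induction. \qed

\begin{lemma}\label{Exchange}
Let $\lambda$ and $\lambda'$ be two symbols in an array with $t$ columns. Suppose each column has an
integer target for its number of copies of $\lambda$, that each column is within $e$ of its target, and
that the targets sum to the number of copies of $\lambda$ in the array. Let $R$ be a set of rows such that,
for any distinct columns $c$ and $c'$, at least $s\geq4e$ rows of $R$ have $\lambda$ in column $c$ and
$\lambda'$ in column $c'$. Then the targets can be met by interchanging copies of $\lambda$ and $\lambda'$
within rows of $R$, changing at most $e$ entries in each column and at most $2et/s+2$ in each row.
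\end{lemma}

\proof While there is a column $c$ above its target, choose a column $c'$ below its target. Among the rows
of $R$ with $\lambda$ in $c$ and $\lambda'$ in $c'$, take one which has been used least often, and
interchange these two entries. Each column is used at most $e$ times. So there are at most $et/2$ steps,
and at least $s/2$ rows are available at each. Hence no row is used more than $et/s+1$ times. \qed

\section{Cycles with Prescribed Vertex Sets}\label{PrescribedSection}

The purpose of this section is to prove Lemma \ref{Prescribed}. The proof follows the familiar plan of
setting aside a random reserve, finding an approximate solution, and using the reserve to cover what is
left (see \cite{BaKuLoOs}, for example). The reserve is used only to move the ends of paths to a set on
which Lemma \ref{Close} applies. Our use of random levels to prevent cycles is adapted from Alon's work on
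linear arboricity (see \cite{AlSp}).

\begin{lemma}\label{Prescribed}
Let $1/n\ll\gamma\ll\beta\leq1/2$. Let $\Gamma$ be a bipartite graph with parts $P$ and $Q$ of size at most
$n$, partitioned as $P=V_1\cup V_3\cup Z$ and $Q=V_2\cup V_4$. Let $C$ be a set of $h\geq1$ colours, and
for each vertex $v$ let $T(v)\subseteq C$ satisfy $\deg(v)=2|T(v)|$. Put $p_v=|T(v)|/h$ and
$S_c=\{v:c\in T(v)\}$. Suppose that
\begin{itemize}
\item[(P1)] $|Z|\geq\beta n$, and $\Nbd(v)=V_4$ and $T(v)=C$ for all $v\in Z$;
\item[(P2)] $|S_c\cap P|=|S_c\cap Q|$ for all $c\in C$;
\item[(P3)] for $j\in\{1,2,3\}$ each vertex of $V_j$ has at least $\beta n$ neighbours in $V_{j+1}$, and
each vertex of $V_4$ has at least $\beta n$ neighbours in $V_3$;
\item[(P4)] $|T(u)\cap T(v)|=p_up_vh\pm\gamma n$ whenever $u$ and $v$ are distinct and are adjacent or
in the same part; and
\item[(P5)] $\sum_{u\in\Nbd(v)\cap V_j\cap S_c}1/p_u=|\Nbd(v)\cap V_j|\pm\gamma n$ for all $v$, $j$
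and $c$.
\end{itemize}
Then $\Gamma$ has a decomposition into $h$ cycles whose vertex sets are the sets $S_c$, $c\in C$.
\end{lemma}

\proof It suffices to colour the edges not meeting $Z$ so that those of colour $c$ form a linear forest on
$S_c\setminus Z$ with all its ends in $V_4$. Each path then has one more vertex in $Q$ than in $P$, so
each forest has $|Z|$ paths by (P2). Each $x\in V_4$ carries $2|T(x)|-(\deg(x)-|Z|)=|Z|$ ends, and Lemma
\ref{Close} completes the proof.

By (P1) and (P3) we have $\beta n\leq2h\leq n$ and $p_v\geq\beta$ for all $v$. Choose an integer $L$ and
constants with $\gamma\ll1/L\ll\rho_1\ll\rho_2\ll\rho_3\ll\beta$, and put $\rho_4=1$. Write
$V_{>j}=V_{j+1}\cup\cdots\cup V_4$. A \emph{cell} is a pair $(v,c)$ with $v\notin Z$ and $c\in T(v)$.

{\bf Step 1. The reserve.} For $j\in\{1,2,3\}$, reserve each edge between $V_j$ and $V_{j+1}$
independently with probability $\rho_j$. For $v\notin Z$, let $q_v$ be the expected proportion of the
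edges at $v$ which are reserved or meet $Z$. Then $q_v\leq1-\beta/2$, and $\beta\rho_j\leq q_v\leq\rho_j$
for $v\in V_j$. Reserve each cell $(v,c)$ independently with probability $q_v$, and let $R_C(v)$ be the set
of colours $c$ for which $(v,c)$ is reserved. For $y\in V_j$ with $j\leq3$, let $R_E(y)$ be the set of
$u\in V_{j+1}$ for which $yu$ is a reserved edge.

With high probability the following hold for each $j\leq3$, where $\rho=\rho_j$,
$\kappa=\beta^5\rho_{j+1}/20$ and $d=\kappa\rho n$.
\begin{itemize}
\item[(R1)] For distinct $y,y'\in V_j$, both $R_E(y)\cap R_E(y')$ and $R_C(y)\cap R_C(y')$ have size at
most $2\rho^2n$. As $y$ ranges over $V_j$, each vertex lies in at most $2\rho n$ sets $R_E(y)$ and each
colour lies in at most $2\rho n$ sets $R_C(y)$.
\item[(R2)] Let $y\in V_j$. Then $|R_C(y)\cap R_C(u)|\geq2d$ for each neighbour $u\in V_{>j}$ of $y$, and
each colour lies in $R_C(u)$ for at least $2d$ vertices $u\in R_E(y)$.
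\item[(R3)] If $U\subseteq V_{>j}$ lies in one part of $\Gamma$, $C'\subseteq C$ and $|U|,|C'|\geq d/2$,
then $U\times C'$ contains at least $4\kappa|U||C'|$ reserved cells.
\end{itemize}
Property (R1) is immediate. By (P3)--(P5), the two quantities in (R2) have expectation at least
$\beta^5\rho\rho_{j+1}n/3>6d$. For (R3), note that by (P4), if $c$ is a uniformly random colour, then
$|U\cap S_c|$ has mean at least $\beta|U|$ and variance at most $|U|+|U|^2\gamma n/h$. By Chebyshev's
inequality, $|U\cap S_c|\geq\beta|U|/2$ for all but at most $5\gamma n/\beta^2\leq|C'|/2$ colours. Thus
$U\times C'$ contains at least $\beta|U||C'|/4$ cells. At least
$\beta^2\rho_{j+1}|U||C'|/8\geq4\kappa|U||C'|$ of them are reserved with probability
$1-e^{-\Omega(n^2)}$, and there are at most $2^{3n}$ pairs $(U,C')$.

{\bf Step 2. An approximate colouring.} Let $\Gamma^*$ consist of the unreserved edges which do not meet
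$Z$, and put $p^*_v=(1-q_v)p_v\geq\beta^2/2$. With high probability each $v\notin Z$ has degree
$2p^*_vh+o(n)$ in $\Gamma^*$ and lies in $p^*_vh+o(n)$ unreserved cells.

Give each unreserved cell $(v,c)$ an independent random \emph{level}, chosen uniformly from the odd members
of $\{1,\ldots,2L\}$ if $v\in P$ and from the even members if $v\in Q$. The cell has an \emph{upper slot}
unless its level is $2L$, and a \emph{lower slot} unless its level is $1$. We define a hypergraph
$\mathcal{H}$ whose vertices are the slots and the edges of $\Gamma^*$. Put $\theta=\beta^4/4$. Whenever
$uv\in E(\Gamma^*)$ and the level of $(v,c)$ is one more than that of $(u,c)$, we include the triple
consisting of $uv$, the upper slot of $(u,c)$ and the lower slot of $(v,c)$, independently with
probability $\theta/(p^*_up^*_v)$. Any two vertices of $\mathcal{H}$ lie in at most one triple.

Taking expectations over all our random choices, the expected degree of an edge $uv$, given that it lies in
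$\Gamma^*$, is
$$|T(u)\cap T(v)|\cdot\frac{2L-1}{L^2}\cdot\frac{\theta}{p_up_v}.$$
By (P5), the expected degree of a slot of $(v,c)$, given that it exists, is
$$\frac{\theta}{Lp^*_v}\sum_{u\in(\Nbd(v)\cap S_c)\setminus Z}\frac{\Pr(uv\in E(\Gamma^*))}{p_u}
=\frac{\theta}{Lp^*_v}\,(2p^*_vh\pm4\gamma n).$$
Both degrees are sums of independent indicators. Put $\Delta_0=2\theta h/L$. Using (P4), with high
probability every edge of $\Gamma^*$ has degree $(1-\frac1{2L}\pm\sqrt\gamma)\Delta_0$ and every slot has
degree $(1\pm\sqrt\gamma)\Delta_0$. Also, the number $s_c$ of unreserved cells of colour $c$ is $\Omega(n)$
by (P3) and (P5), and these cells have $(2-\frac1L)s_c+o(n)$ slots. Fix an outcome with all the properties
described so far.

Apply Theorem \ref{Nibble} with $\Delta=(1+\sqrt\gamma)\Delta_0$ and $\varepsilon=\gamma$. As the sets
$E_i$ take, for each $v\notin Z$, the triples involving an edge at $v$, and for each $c$, the triples
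involving cells of colour $c$. Each has size $\Omega(n^2)$. The resulting matching assigns colours to some
edges of $\Gamma^*$. Each colour class is a linear forest, because in it each vertex has at most one
neighbour on a higher level and at most one on a lower level. At each vertex a proportion at least $1-1/L$
of the edges of $\Gamma^*$ are coloured, and colour $c$ is used at least $(1-1/L)s_c$ times. Define the
\emph{demand} of a cell $(v,c)$ to be $2$ minus the number of edges of colour $c$ at $v$. Then
\begin{itemize}
\item[(R4)] each vertex meets at most $n/L$ uncoloured edges of $\Gamma^*$, and each vertex and each
colour lies in at most $4n/L$ unreserved cells of positive demand.
\end{itemize}

{\bf Step 3. Completing the colouring.} For $j=1,2,3$ in turn, we colour the remaining edges meeting $V_j$
so that all demands on $V_j$ become $0$. These edges have the form $yu$ with $y\in V_j$ and $u\in V_{>j}$.
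We give such an edge colour $c$ only if $(u,c)$ is a reserved cell which has not yet been \emph{used}, and
the cell then becomes used. Since $u$ previously met no edge of colour $c$, the colour classes remain linear
forests.

Consider stage $j$, with $\rho$, $\kappa$ and $d$ as in Step 1. For $y\in V_j$, let $E_y$ be the set of
vertices joined to $y$ by uncoloured edges, and let $C_y$ be the multiset in which each $c\in T(y)$ has
multiplicity equal to the demand of $(y,c)$. Then $|E_y|=|C_y|$ because $\deg(y)=2|T(y)|$. We have
$R_E(y)\subseteq E_y$, and $R_C(y)\subseteq C_y$ because no cell has been used twice. By (R4), property (R1)
holds for the $E_y$ and the underlying sets of the $C_y$, with the bounds $3\rho^2n$ and $3\rho n$.

Let $B_y$ be the bipartite graph with parts $E_y$ and $C_y$ in which $u$ is joined to each copy of each
colour in $R_C(u)$. By (R2) it has minimum degree at least $2d$. We claim that it has a perfect matching
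even after we delete a subgraph of maximum degree at most $\kappa d$. Otherwise Hall's theorem and the
minimum degree give $U\subseteq E_y$ and $C'\subseteq C_y$, each of size at least $d$, with no edges left
between them. But $C'$ contains at least $d/2$ distinct colours, so by (R3) there were at least
$2\kappa d|U|$ such edges, and at most $\kappa d|U|$ were deleted.

We treat the vertices $y\in V_j$ one at a time. Call an edge of $B_y$ \emph{blocked} if the corresponding
cell has been used. If the blocked edges have maximum degree more than $\kappa d/2$ when we reach $y$, we
stop. Otherwise, by the claim, $B_y$ has $\lfloor\kappa d/2\rfloor$ edge-disjoint perfect matchings without
blocked edges. We choose one uniformly at random and colour the edges at $y$ accordingly. Whatever has
happened before, this uses any given cell with probability at most $5/(\kappa d)$.

It remains to show that we are unlikely to stop. Fix $y$ and $u\in E_y$. At most $3\rho n$ vertices
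$y'\neq y$ have $u\in E_{y'}$. For each, the conditional expectation of the number of cells $(u,c)$ with
$c\in C_y$ that it uses is at most $3\rho^2n\cdot5/(\kappa d)=15\rho/\kappa^2$. These bounds sum to at most
$45\rho^2n/\kappa^2\leq\kappa d/100$. By Azuma's inequality, with probability $1-e^{-\Omega(n)}$ at most
$\kappa d/50$ such cells are used in this stage before we reach $y$. The same calculation applies to the
cells $(u,c)$ with $u\in E_y$ for a fixed $c\in C_y$, since each $y'$ uses at most two cells of one colour.
Earlier stages used at most $\sum_{i<j}3\rho_in\leq\kappa d/100$ cells at any vertex or of any colour. As
each used cell blocks at most two edges of $B_y$, with high probability we never stop. After stage $3$ we
have the required colouring. \qed

\section{Decompositions into Long Cycles}\label{LongSection}

In this section we prove Lemmas \ref{LongJoin} and \ref{Long}, which deal with graphs of order $O(m)$. Both
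follow from Lemma \ref{Oriented}. Its cycles have alternating arc directions, which lets us use Lemma
\ref{Prescribed} in graphs that are not bipartite. We write $d^+(v)$ and $d^-(v)$ for out-degree and
in-degree.

\begin{lemma}\label{Oriented}
Let $1/n\ll\alpha\leq1$, and let $D$ be an oriented graph with $n$ vertices and $mt$ arcs, where $t$ is an
integer and $t\leq n/\alpha$. Put $d^0(v)=2t-d^+(v)-d^-(v)$. Suppose that
\begin{itemize}
\item[(D1)] for all $v$, $d^0(v)\geq0$, and each of $d^+(v)$ and $d^-(v)$ is even and is either $0$ or at
least $\alpha n$;
\item[(D2)] there are disjoint sets $X$ and $N$ of size at least $\alpha n$ such that $D$ contains all
arcs from $X$ to $N$, and each $v$ with $d^+(v)>0$ has at least $\alpha n$ out-neighbours in $N$; and
\item[(D3)] the symbols $-$ and $0$ can be named $\sigma$ and $\tau$, in some order, so that
$d^\tau(v)\geq\alpha n$ for all $v\in X$ and either
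\begin{itemize}
\item[(a)] at least $n^{0.9}$ vertices satisfy $n^{0.9}\leq d^\sigma(v)\leq2t-\alpha n$; or
\item[(b)] every vertex satisfies $d^\sigma(v)\leq2n^{0.9}$.
\end{itemize}
\end{itemize}
Then the underlying graph of $D$ has an $m$-cycle decomposition.
\end{lemma}

\proof Implied constants depend only on $\alpha$. Note that $t\geq\alpha n$. Put
$g=\lceil10/\alpha^2\rceil$ and $z=\lfloor\alpha n/(5g)\rfloor$. Partition a set of $t$ colours into sets
$C_1,\ldots,C_g$ whose sizes $h_1,\ldots,h_g$ differ by at most $1$. Then $2h_i\leq\alpha n/4$. We will
split $D$ into $g$ pieces and apply Lemma \ref{Prescribed} to each.

{\bf Step 1. An approximate splitting.} In case (a), fix $\lceil n^{0.9}\rceil$ vertices with the stated
property, call them \emph{witnesses}, and let $Z$ be a set of $gz$ other vertices of $X$. In case (b), let
$Z$ consist of $gz$ vertices of $X$ with $d^\sigma$ as small as possible. By a random choice, partition $Z$
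into sets $Z_1,\ldots,Z_g$ of size $z$ so that each vertex has the same number of in-neighbours in each of
them up to $O(n^{0.55})$, and likewise for out-neighbours. It follows that
\begin{equation}\label{Balanced}
\mbox{for each $\lambda\in\{+,-,0\}$, the sums $\sum_{v\in Z_i}d^\lambda(v)$ differ by $O(n^{1.55})$.}
\end{equation}

Put $b=\lfloor2\lfloor t/g\rfloor/\binom{g-1}{2}\rfloor$. Choose at random disjoint subsets of $N$: a set
$N_{ij}=N_{ji}$ of size $b$ for each pair $\{i,j\}\subseteq\{1,\ldots,g\}$, and a set $N'_i$ of size
$2h_i-\binom{g-1}{2}b=O(1)$ for each $i$. This is possible because their union $N'$ has size at most
$2t/(g-2)+O(1)\leq\alpha n/2$. For $x\in N_{ij}$ let $\phi_x$ be the transposition $(i\,j)$, and for
$x\in N'_i$ let $\phi_x$ be a permutation of $\{1,\ldots,g\}$ whose only fixed point is $i$. Then
$N_i=\{x\in N':\phi_x(i)=i\}$ has size $2h_i$.

Give each arc from $Z_j$ to $x\in N'$ the \emph{index} $\phi_x(j)$. Give every other arc, independently, an
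index chosen uniformly from those $i$ for which it does not meet $Z_i$. The arcs of index $i$ which meet
$Z_i$ are then precisely those from $Z_i$ to $N_i$. For $\lambda\in\{+,-,0\}$, put
$f_i^\lambda(v)=d^\lambda(v)/g$ if $v\notin Z$. If $v\in Z_j$, put
$$f_j^+(v)=2h_j,\qquad f_j^-(v)=f_j^0(v)=0,\qquad
f_i^\lambda(v)=\frac{d^\lambda(v)-f_j^\lambda(v)}{g-1}\quad\mbox{for $i\neq j$.}$$
The arcs from $Z$ to a vertex of $N'$ receive each index $z$ times, and the arcs from a vertex of $Z_j$ to
$N'$ receive each index $i\neq j$ exactly $b+O(1)$ times. Together with the choice of $Z_1,\ldots,Z_g$,
this shows that with high probability each $v$ has out-degree $f_i^+(v)+o(n)$ and in-degree $f_i^-(v)+o(n)$
in the arcs of index $i$. Moreover, by (D1), (D2) and $|Z|\leq\alpha n/5$, with high probability the arcs of
index $i$ have the following properties.
\begin{itemize}
\item[(E1)] Each $v\notin Z$ with $d^+(v)>0$ has $\Omega(n)$ out-neighbours in $N_i$.
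\item[(E2)] Each $v\notin Z_i$ with $d^-(v)>0$ has $\Omega(n)$ in-neighbours outside $Z$.
\item[(E3)] Each $v\in Z_j$ with $j\neq i$ has $\Omega(n)$ out-neighbours in $N\setminus N_i$, including
all of $N_{ij}$.
\end{itemize}

{\bf Step 2. The vertex sets.} Form an array with a row for each vertex and a column for each colour, in
which row $v$ contains $d^\lambda(v)/2$ copies of each $\lambda\in\{+,-,0\}$ and, for each $i$, all entries
in $Z_i\times C_i$ are $+$. Subject to this, choose the rows uniformly at random, independently of each
other and of the indices. On average a column has $m/2$ copies of $+$, $m/2$ copies of $-$ and $n-m$ copies
of $0$. We will make these numbers exact in every column. In doing so we only rearrange rows, we do not
touch the blocks $Z_i\times C_i$, and we change $o(n)$ entries in each row and column.

For $c\in C_i$, the entry $(v,c)$ is $\lambda$ with probability $f_i^\lambda(v)/(2h_i)+O(1/n)$. By
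(\ref{Balanced}), with high probability each column is within $n^{0.6}$ of its target for each symbol.
Also, for any distinct columns $c$ and $c'$, there are $\Omega(n)$ rows of $X\setminus Z$ with $+$ in $c$
and $\tau$ in $c'$. We first correct the symbol $\sigma$.

In case (a), there is a symbol $\lambda\neq\sigma$ such that at least half the witnesses have
$d^\lambda(v)\geq\alpha n/2$. With high probability, for any distinct $c$ and $c'$, there are
$\Omega(n^{0.8})$ witnesses with $\sigma$ in $c$ and $\lambda$ in $c'$. So Lemma \ref{Exchange} corrects
$\sigma$ with $O(n^{0.9})$ changes in each row and column.

In case (b), the target $\mu$ for $\sigma$ is $o(n)$, and we may assume that $\mu>0$. Form a real matrix as
follows. For $v\in Z_i$, spread a weight of $d^\sigma(v)/2$ evenly over the entries of row $v$ outside
$C_i$. By the choice of $Z$ these weights total at most $\mu t/5$, so each column $c$ receives a weight
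$\ell_c\leq\mu/2$. For $v\notin Z$, spread $d^\sigma(v)/2$ over row $v$ in proportion to the numbers
$\mu-\ell_c$. All entries are less than $1$ and all column sums are $\mu$. Round the matrix by Lemma
\ref{Round}, and use interchanges within each row of our array to move the copies of $\sigma$ to the
positions of the ones. Only old and new positions of $\sigma$ are changed, and there are $o(n)$ of these in
each row and column.

In either case, we finish by applying Lemma \ref{Exchange} to the symbols $+$ and $\tau$ and the rows of
$X\setminus Z$, with $e=o(n)$ and $s=\Omega(n)$.

{\bf Step 3. An exact splitting.} Let $\Gamma$ be the bipartite graph with a vertex $v^+$ whenever
$d^+(v)>0$, a vertex $v^-$ whenever $d^-(v)>0$, and an edge $u^+v^-$ for each arc $uv$. Each edge has the
index of its arc. For $\lambda\in\{+,-\}$, let $T_i(v^\lambda)$ be the set of columns of $C_i$ in which row
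$v$ now has the entry $\lambda$. Call a vertex $y$ of $\Gamma$ \emph{correct} if it meets exactly
$2|T_i(y)|$ edges of index $i$ for each $i$. Since $2|T_i(v^\lambda)|=f_i^\lambda(v)+o(n)$ with high
probability, every vertex is correct to within $o(n)$.

Suppose that $Y$ and $Y'$ are disjoint, and that each $y\in Y$ sends $\Omega(n)$ edges to $Y'$ of each index
of which it has a surplus. Then we can correct all of $Y$: independently for each $y$, choose the surplus
edges at random from those to $Y'$ and give them the indices which are lacking. Each edge is chosen with
probability $o(1)$, so with high probability only $o(n)$ edges change at any vertex. In this way we correct,
in order,
\begin{itemize}
\item the copies of vertices in $Z$, using edges to the copies of vertices outside $Z$;
\item the $v^-$ with $v\notin N\cup Z$, using edges to the $u^+$ with $u\notin Z$;
\item the $v^+$ with $v\notin X$, using edges to the $x^-$ with $x\in N$; and
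\item the $x^-$ with $x\in N$, using edges to the $v^+$ with $v\in X\setminus Z$.
\end{itemize}
There are enough edges by (E1)--(E3), and because the arcs from $X\setminus Z$ to $N$ were indexed uniformly
at random. No step disturbs a vertex corrected earlier. The edges of index $i$ at $Z_i$ never change,
because their numbers were right from the start.

Only the $v^+$ with $v\in X\setminus Z$ remain. Regard the indices of the arcs from $X\setminus Z$ to $N$ as
an array with rows $N$ and columns $X\setminus Z$. All other vertices are correct and
$\sum_v|T_i(v^+)|=\sum_v|T_i(v^-)|$, so each index occurs the right total number of times in this array.
The array differs from a uniformly random one in $o(n)$ entries of each column, so any two columns show each
pair of indices in $\Omega(n)$ rows. Applying Lemma \ref{Exchange} to the symbols $i$ and $g$, for
$i=1,\ldots,g-1$, makes every vertex correct. Again only $o(n)$ edges change at any vertex.

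{\bf Step 4. The cycles.} Fix $i$, and let $\Gamma_i$ be the graph formed by the edges of index $i$. We apply
Lemma \ref{Prescribed} to $\Gamma_i$ with the colours $C_i$, the sets $T_i(y)$, with $\{v^+:v\in Z_i\}$ in
the role of $Z$, and with
$$V_1=\{v^+:v\in Z\setminus Z_i\},\ \ V_2=\{v^-:v\notin N_i\cup Z_i\},\ \ V_3=\{v^+:v\notin Z\},\ \
V_4=\{x^-:x\in N_i\}.$$
For a suitable $\beta$ depending only on $\alpha$, (P1) and (P2) hold by construction and (P3) follows from
(E1)--(E3). With high probability (P4) and (P5) held with error $o(n)$ for the original indices and array.
This is because the two vertices in (P4), and the vertices summed over in (P5), come from distinct rows, and
the rows were independent of each other and of the indices. Our corrections changed $o(n)$ edges at each
vertex and $o(n)$ entries in each row and column, so (P4) and (P5) still hold with error $o(n)$.

The cycle of colour $c$ has $m$ vertices, and for no $v$ does it contain both $v^+$ and $v^-$. So it gives
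an $m$-cycle in the underlying graph of $D$. \qed

In the next lemma, and in Lemma \ref{Bounded}, the graph $J$ may be empty. Non-empty $J$ will be needed only
in Section \ref{FinalSection}.

\begin{lemma}\label{LongJoin}
Let $1/m\ll1/K$. Let $F$ be a complete multipartite graph on $W$ with at least two parts, and let
$G=F\vee A$ be an even graph of order $n\leq Km$ with $|A|\geq2n/5$. Let $J$ be a vertex-disjoint union of
cycles in $K_{A,W}$ which contains at most half of $A$. If $e(G)-e(J)=mt$ for an integer $t$ with
$\Delta(G)\leq2t$, then $G-J$ has an $m$-cycle decomposition.
\end{lemma}

\proof Put $w=|W|$. Then $w$ and $e(F)$ are even, $t\leq Kn$, and $w>m/2\geq n/(2K)$ by (\ref{mBound}). We
apply Lemma \ref{Oriented} with $\alpha\ll1/K$, $X=A\setminus V(J)$, $N=W$, $\tau=0$ and $\sigma=-$. Orient
the edges of $K_{A,W}-J$ towards $W$, so that $d^-(x)\geq|A|-2$ for $x\in W$. Some part of $F$ has size at
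most $w/2$, so $2t\geq n-w/2$ and $d^0(v)\geq n-3w/2\geq n/10$ for $v\in A$. It therefore suffices to orient
$F$ so that each out-degree is even and is either $0$ or at least $w/5$, and so that at least $w/4$ vertices
of $W$ satisfy $d^+(x)+d^0(x)\geq w/5$. Let $B$ be a largest part of $F$.

{\bf Case 1.} Suppose that $|B|\leq w/2$. Then $F$ has minimum degree at least $w/2$, and so it has a
hamilton cycle by Dirac's theorem. Orient $F$ at random and apply Lemma \ref{Parity} to this cycle. With high
probability all out-degrees are at least $w/5$.

{\bf Case 2.} Suppose that $|B|>w/2$, and put $B'=W\setminus B$. Orient all edges meeting $B$ towards $B$,
and orient the others arbitrarily. If $B'$ is a single part, then $|B|$ and $|B'|$ have the same parity and
an even product, so all out-degrees are even. Otherwise $B'$ induces a connected graph, and we apply Lemma
\ref{Parity} to it. Each $x\in B'$ has $d^+(x)>w/2$, so we are done if $|B'|\geq w/4$. If $|B'|<w/4$, then
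$2t\geq n-|B'|$ gives $d^0(x)\geq|B|-|B'|>w/2$ for all $x\in B$. \qed

\begin{lemma}\label{Long}
Let $1/m\ll1/K$. Every $m$-admissible complete multipartite graph $G$ with at least three parts and order
$n\leq Km$ has an $m$-cycle decomposition.
\end{lemma}

\proof By Lemma \ref{LongJoin} we may assume that all parts have size less than $2n/5$. Put $t=e(G)/m$, and
note that $n\geq m$ and $t\leq Kn$. List the vertices part by part, with larger parts first, and let $X$
consist of the first $\lfloor n/100\rfloor$. At least $3n/5$ vertices lie in parts which do not meet $X$,
and every vertex has at least $n/5$ neighbours among them. Let $N$ be a random set of $\lfloor n/100\rfloor$
of these vertices. Orient $K_{X,N}$ towards $N$ and orient the other edges at random. Then apply Lemma
\ref{Parity} to a hamilton cycle of $G-K_{X,N}$, which exists by Dirac's theorem. With high probability all
in-degrees and out-degrees are at least $n/4$, and (D1) and (D2) hold for $\alpha\ll1/K$.

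Take $\tau=-$ and $\sigma=0$. A vertex $v$ in a part of size $a$ has $d^0(v)=2t-n+a\leq2t-3n/5$. Suppose
that (D3)(b) fails at $v$. Then either $a\geq n^{0.9}$, and the vertices in the part of $v$ satisfy the
inequalities in (D3)(a), or $2t-n\geq n^{0.9}$, and all vertices do. So Lemma \ref{Oriented} applies. \qed

\section{Graphs with One Very Large Part}\label{LargePartSection}

Our aim in this section is to prove Lemma \ref{FewOutside}. Lemma \ref{Bounded} covers the case where
boundedly many vertices lie outside the large part. Lemma \ref{Tight} covers the case where
Condition (iii) is too nearly tight for us to shrink that part by using Theorem \ref{Sotteau}.

\begin{lemma}\label{Bounded}
Let $F$ be a connected graph on a set $W$ of size $w$, let $m<2w$, and let $G=F\vee A$ be an even graph with
$1/|A|\ll1/w$. If $J$ is a vertex-disjoint union of cycles in $K_{A,W}$ and $m$ divides $e(G)-e(J)$, then
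$G-J$ has an $m$-cycle decomposition.
\end{lemma}

\proof Put $a=|A|$ and $k=m/2$. Then $w$ and $e(F)$ are even and $2\leq k<w$. Here \emph{bounded} means
bounded in terms of $w$. A \emph{link} is an auxiliary edge $xy$ on $W$, which will later be replaced by a
path $xvy$ with $v\in A$. We build a collection $\mathcal{S}$ of multigraphs on $W$ from links and edges of
$F$, regarding two parallel links as a $2$-cycle.

Decompose $F$ into paths of length $2$, extend each to a cycle on $k+1$ vertices by adding $k-1$ links, and
put these cycles in $\mathcal{S}$. Add one more member, obtained from $J$ by replacing each of its vertices
in $A$ by a link. Let $x\in W$ meet $a-2r_x$ links so far. The $r_x$ are integers because $G$ is even, and
they differ by at most a bounded number $\delta$. Their sum is $\frac12(e(G)-e(J))-\frac k2e(F)$, which is a
multiple of $k$.

We next add $k$-cycles of links so that each $x$ lies on $r_x$ of them. Let $\Pi$ be the multigraph which is
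the sum of all perfect matchings on $W$. By taking every $k$-cycle on $W$ the same suitable number of times,
we obtain a bounded collection $\mathcal{U}$ whose sum is a positive multiple of $\Pi$. Add as many copies of
$\mathcal{U}$ as we can while leaving each $x$ a remaining requirement $r'_x\geq k\delta$. The $r'_x$ are
bounded, and $t'=\frac1k\sum_xr'_x$ is an integer. Since $k<w$, we have $r'_x\leq t'$ for all $x$. By Lemma
\ref{Round} there are $t'$ sets of size $k$ which cover each $x$ exactly $r'_x$ times, and we add a cycle of
links on each. The links now form an $a$-regular multigraph $\Lambda=\Lambda_0+L\Pi$, where $\Lambda_0$ is
regular and bounded and $L\to\infty$ as $a\to\infty$.

We claim that $\Lambda_0$ is an integer combination of perfect matchings. Take $W=\{1,\ldots,w\}$, and
subtract a multiple of one matching so that all weighted degrees are $0$. A $4$-cycle with weights
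alternately $1$ and $-1$ is a difference of two perfect matchings. Using the cycles $(i,j,2,1)$ we clear the
edges $ij$ with $i,j\geq3$, and then using the cycles $(2,j,1,3)$ we clear the edges $2j$ with $j\geq4$.
Only the edge $23$ and the edges at $1$ can now have non-zero weight, and the degree condition forces all
these weights to be $0$. This proves the claim. There are boundedly many possibilities for $\Lambda_0$. So
for large $a$, $\Lambda$ is a sum of perfect matchings $M_v$, $v\in A$, and every pair has multiplicity at
least $2w$ in $\Lambda$.

For each pair $xy$ in turn, we assign the links on $xy$ bijectively to the vertices $v$ with $xy\in M_v$, so
that no member of $\mathcal{S}$ receives the same vertex twice. A link is barred from at most $w$ vertices,
as each member has at most $w$ links. A vertex is barred from at most $w$ links, as it has been given to at
most $w/2$ members and each has at most two links on $xy$. So the bijection exists. Replacing the links by
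paths, we obtain a decomposition of $G$ into $m$-cycles and an image of $J$ under a permutation of $A$. Such
a permutation is an automorphism of $G$, and the result follows. \qed

\begin{lemma}\label{Tight}
Let $F$ be a connected graph on a set $W$ of sufficiently large size $w$, and let $G=F\vee A$ be
$m$-admissible, with $|A|=a$ and $e(G)=mt$. If $a\geq10^4w$ and $2t<a+3w$, then $G$ has an $m$-cycle
decomposition.
\end{lemma}

\proof Again $w$ and $e(F)$ are even. Put $k=m/2$, $\mu=w-k$, and $s_x=t-\frac12\deg_G(x)\geq0$ for
$x\in W$. Counting edges gives
$$\mu t=\tfrac12e(F)+\sum_{x\in W}s_x,$$
so $\mu\geq1$. From $2kt\geq aw$ we get $\mu<3w^2/a$. Hence $\mu<3w/10^4$ and $a<3w^2$.

{\bf Step 1. Forests on $W$.} Decompose $F$ into paths of length $2$. Call these paths, together with $s_x$
copies of $\{x\}$ for each $x\in W$, \emph{items}. There are $\mu t$ items, and each $x$ lies in at most
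$\deg_F(x)+s_x<2w$ of them. Since $t>6w$, Theorem \ref{HS} lets us colour the items with $t$ colours so that
each colour has $\mu$ pairwise vertex-disjoint items. Suppose colour $c$ has $j_c$ paths. Let $F_c$ consist of
these paths and, as isolated vertices, the vertices of $W$ in no item of colour $c$. Then $F_c$ is a linear
forest with $k+j_c$ vertices and $z_c=k-j_c$ paths. So joining its paths into a cycle through $z_c$ vertices
of $A$ will produce an $m$-cycle. Each $x\in W$ carries $2(t-s_x)-\deg_F(x)=a$ ends in total, and it is an
isolated vertex of all but at most $2w$ of the forests.

{\bf Step 2. Dividing the edges at $A$.} Put $h=w/2$ and write $t=qh+\rho$ with $0\leq\rho<h$. Then
$10^4\leq q\leq3w+3$. Choose $\rho$ colours, and for each of them join the paths of $F_c$ into a cycle by
$z_c$ links. There are fewer than $w^2/2$ links, and each shares a vertex or a colour with fewer than $3w$
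others. Take $A_0\subseteq A$ with $|A_0|=4w$. By Theorem \ref{HS} we can assign the links to the vertices of
$A_0$ so that each vertex receives at most $w/8+1$ links, which are disjoint and have distinct colours.
Replacing the links by paths completes $\rho$ of our $m$-cycles. Each vertex of $A_0$ is left with an even
number of unused edges, and this number is at least $w/2$.

Partition the other colours at random into sets $C_1,\ldots,C_q$ of size $h$. Put each vertex of $A_0$
independently and uniformly into one of the sets $A_1,\ldots,A_q$. Let $y_i(x)$ be the number of ends at $x$
in the colours of $C_1\cup\cdots\cup C_i$, minus the number of unused edges from $x$ to
$A_1\cup\cdots\cup A_i$. Then $y_q(x)=a'$, where $a'=a-4w$. Only $O(w)$ colours fail to have two ends at
$x$, so with high probability the following hold for all $i\geq1$ and $x\in W$: we have
$y_i(x)=ia'/q\pm w^{2/3}$ and $|A_i|\leq w/2000$, and $x$ is an isolated vertex of $F_c$ for all but at most
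$w/2000$ colours $c\in C_i$.

Identify $A\setminus A_0$ with $\{1,\ldots,a'\}$. Put $u=\lfloor w/1000\rfloor$ and, for $1\leq i<q$, put
$n_i=\lfloor ia'/q\rfloor$ and $U_i=\{n_i-u+1,\ldots,n_i+u\}$. Let $U_0=U_q=\emptyset$. As $a'/q\geq w/2$,
the sets $U_i$ are disjoint, and removing them leaves non-empty intervals $Z_1,\ldots,Z_q$. We split the
unused edges at $A$ into graphs $G_1,\ldots,G_q$, first giving $G_i$ those which meet $Z_i\cup A_i$.

For $1\leq i<q$, we share $K_{U_i,W}$ between $G_i$ and $G_{i+1}$ so that $G_i$ gets $r_x=y_i(x)-n_i+u$ of
its edges at $x$. We have $r_x=u+o(w)$, and $r=\sum_xr_x$ is even. Choose even integers $b_v=w/2+o(w)$,
$v\in U_i$, with sum $r$. The numbers $r_xb_v/r$ are $\frac12+o(1)$, so by Lemma \ref{Round} we can arrange
that $G_i$ also gets $b_v$ edges at each $v\in U_i$. By the definition of $y_i(x)$, the degree of $x$ in $G_i$
is now the number of ends at $x$ in the colours of $C_i$.

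{\bf Step 3. Completing the cycles.} Fix $i$ and put $U=A_i\cup U_{i-1}\cup U_i$. Then $|U|\leq w/200$, and
each $v\in U$ has even degree $d_v\geq2w/5$ in $G_i$. For $c\in C_i$ put $\nu_c=z_c-|Z_i|$. Counting the
edges of $G_i$ shows that the mean of the $\nu_c$ is $\bar\nu=\sum_{v\in U}d_v/w$, and
$|\nu_c-\bar\nu|\leq\mu$. Form the $U\times C_i$ matrix with entries $d_v/w$. Choose a non-empty set among
$U_{i-1}$ and $U_i$, and add $(\nu_c-\bar\nu)/(2u)$ to the entry in column $c$ of each of its $2u$ rows. The
entries remain in $[0,1]$ because $\mu/(2u)<1/5$. So by Lemma \ref{Round} we can give each $v\in U$ a set
$T(v)\subseteq C_i$ of size $d_v/2$, with each $c$ in exactly $\nu_c$ of these sets.

For each $v\in U$ in turn, match its $d_v$ neighbours in $G_i$ with two copies of each colour in $T(v)$,
allowing $x$ to be matched with $c$ only if $x$ is currently an isolated vertex of $F_c$. Then add the
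corresponding edges $vx$ to the forests. The matching exists, because each colour is barred from at most
$3\mu+2|U|<w/50$ vertices and each vertex is barred from at most $2(w/2000+|U|)<w/50$ copies of colours.
Afterwards each $F_c$ with $c\in C_i$ is a linear forest with $|Z_i|$ paths, whose ends lie in $W$, and each
vertex of $W$ carries $|Z_i|$ of these ends. Lemma \ref{Close} completes these forests to $m$-cycles. \qed

\begin{lemma}\label{FewOutside}
There is a constant $n_1$ with the following property. Let $G$ be an $m$-admissible complete multipartite
graph with at least three parts and order at least $n_1$. If at most $200m$ vertices lie outside some part
$A$, then $G$ has an $m$-cycle decomposition.
\end{lemma}

\proof Write $G=F\vee A$, $w=|V(F)|$, $a=|A|$ and $e(G)=mt$. Then $F$ is connected, and $m<2w$ by
(\ref{mBound}). Let $m_0$ be a large constant. If $m<m_0$, then $w<200m_0$, and Lemma \ref{Bounded} applies
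provided that $n_1$ is large enough.

For $m\geq m_0$ we prove the result by induction on $a$, with no assumption on the order. If $a<10^4w$, apply
Lemma \ref{Long}. If $a\geq10^4w$ and $2t<a+3w$, apply Lemma \ref{Tight}. Otherwise, delete $m$ vertices of
$A$. The deleted edges form a copy of $K_{m,w}$, which has an $m$-cycle decomposition by Theorem
\ref{Sotteau}. The remaining graph is even, has $m(t-w)$ edges, and has maximum degree at most
$a+w\leq2(t-w)$. So it is $m$-admissible and the inductive hypothesis applies. \qed

\section{Decompositions of Complete Multipartite Graphs}\label{FinalSection}

We can now prove Theorem \ref{MainTheorem}. In the case which remains, we cut the graph into pieces covered
by Lemmas \ref{LongJoin} and \ref{Bounded}. As in Sections 5 and 6 of \cite{Ho}, we deal with divisibility
by combining short cycles left over from different pieces.

\vspace{0.2cm}
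\noindent{\bf Proof of Theorem \ref{MainTheorem}.} We have seen that the conditions are necessary. Let $G$ be
an $m$-admissible complete multipartite graph of large order $n$ with $r$ parts. The case $r=1$ is trivial
and the case $r=2$ follows from Theorem \ref{Sotteau}, so assume that $r\geq3$. Let $A$ be a largest part,
and let $w$ denote the number of vertices outside $A$.

While $w>200m$ and some part other than $A$ has more than $m$ vertices, delete $m$ vertices from that part.
The deleted edges have an $m$-cycle decomposition by Theorem \ref{Sotteau}. The new graph satisfies (i) and
(ii), and it satisfies (iii) because its minimum degree exceeds $m$. Its order is at least
$\max(r,|A|)\geq\sqrt n$. So by Lemma \ref{FewOutside} we may assume that $G$ has order at least $\sqrt n$,
that $w>200m$, and that each part other than $A$ has size at most $m$.

By (i), all part sizes $a_1,\ldots,a_r$ have the same parity as the order of $G$. If they are odd, then
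\begin{equation}\label{Mod8}
2e(G)=\Big(\sum a_i\Big)^2-\sum a_i^2\equiv1-r\pmod8,
\end{equation}
so $r\equiv1\pmod4$, and $r\equiv1\pmod8$ if $m=4$. In this case arrange the parts other than $A$ into groups
of eight if $m=4$, and into groups of four otherwise. If the part sizes are even, let each part other than $A$
form its own group. Each group has at most $8m$ vertices. By merging groups greedily, we partition
$V(G)\setminus A$ into unions of groups $W_1,\ldots,W_q$ with $8m\leq|W_j|<24m$. Note that $q\geq9$.

Take a tournament on $\{1,\ldots,q\}$ in which $j$ dominates $j+1,\ldots,j+\lfloor(q-1)/2\rfloor$, working
modulo $q$. Let $A_j$ be the union of $A$ and the sets $W_l$ for which $j$ dominates $l$, and let
$G_j=G[W_j]\vee A_j$. Then $G_1,\ldots,G_q$ decompose $G$. Each $G_j$ is an even complete multipartite graph.
Its number of edges is even, and is divisible by $4$ if $m=4$. This is clear when the parts are even, and
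follows as in (\ref{Mod8}) when they are odd. Also $|A_j|\geq32m$ and
$|A_j|\geq|A|+8mq/3\geq|A|+w/9\geq\sqrt n/9$.

For $1\leq j<q$, let $\ell_j\in\{4,6,\ldots,m+2\}$ be congruent to $e(G_1)+\cdots+e(G_j)$ modulo $m$. If
$m=4$, then $\ell_j=4$. So in all cases $\ell_j\leq2m-4$, and we can write $\ell_j=p+p'$ with $p$ and $p'$
even and $2\leq p,p'\leq m-2$. Join two vertices of $W_{j+2}$ by four internally disjoint paths: two of lengths
$p$ and $p'$ in $K_{W_j,W_{j+2}}$, and two of lengths $m-p$ and $m-p'$ in $K_{W_{j+1},W_{j+2}}$. The first
two form an $\ell_j$-cycle $H_j$ in $G_j$, the last two form a $(2m-\ell_j)$-cycle $H'_j$ in $G_{j+1}$, and
$H_j\cup H'_j$ decomposes into two $m$-cycles. At most $4m$ vertices are needed from any $W_l$, so we can take
the graphs $H_j\cup H'_j$ to be vertex-disjoint.

Put $J_j=H_j\cup H'_{j-1}$, where $H_q$ and $H'_0$ are empty. Then $J_j$ is a vertex-disjoint union of cycles
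in $K_{A_j,W_j}$ with fewer than $3m$ edges, and $m$ divides $e(G_j)-e(J_j)$ (for $j=q$ this uses (ii)). It
remains to find an $m$-cycle decomposition of each $G_j-J_j$. Let $m_1$ be a constant such that Lemma
\ref{LongJoin} holds with $K=41$ for all $m\geq m_1$.

{\bf Case 1.} Suppose that $m<m_1$. Then $|W_j|<24m_1$ and $|A_j|\geq\sqrt n/9$, so Lemma \ref{Bounded}
applies when $n$ is large.

{\bf Case 2.} Suppose that $m\geq m_1$. Delete sets of $m$ vertices of $A_j\setminus V(J_j)$ from $G_j$ until
$16m\leq|A_j|<17m$, decomposing the deleted edges by Theorem \ref{Sotteau}. The remaining graph has order less
than $41m$, and $A_j$ contains at least two fifths of its vertices. It has at least $128m^2-3m$ edges outside
$J_j$, so the degree condition of Lemma \ref{LongJoin} holds. That lemma gives the required decomposition.
\qed

\end{document}
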